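\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\title[Ball quotients from elliptic curves]{The ball quotients that come
from equally weighted configurations of elliptic curves in Abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deraux obtained four ball quotients, three of them non-arithmetic, by
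weighting twelve elliptic curves in an Abelian surface and dividing by a
finite group. We determine all ball quotients that arise in this way, for
any Abelian surface, any configuration of elliptic curves with a common
weight, and any finite group. Up to isogeny there are eight
configurations, and 46 weighted ones. Every non-arithmetic lattice that
occurs is commensurable to a Deligne-Mostow lattice or to one of Deraux's
three.
\end{abstract}

\maketitle

\section{Introduction}

Crystallographic groups generated by complex reflections were classified
by Popov~\cite{popov}. Two of them have the Shephard-Todd group $G_{12}$
as linear part; one is a semi-direct product and the other is not. The
mirrors of each project to twelve elliptic curves in an Abelian surface
$A$. Starting from the non-split group, Deraux~\cite{deraux} replaced the
branching order $2$ of the map $A\to A/G_{12}$ by $p=3,4,6,\infty$. This
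amounts to giving the twelve curves the weight $\kappa=1-2/p$. He showed
that after some blow-ups one gets ball quotients. For $p=3,4,6$ the
lattices are the non-arithmetic groups $\Sc(p,\sigma_1)$ of~\cite{dpp},
which are not commensurable to Deligne-Mostow lattices. Koziarz, Rito and
Roulleau~\cite{krr} later found equations for these orbifolds.

Few non-arithmetic lattices in $PU(2,1)$ are known (see~\cite{dpp}, and
\cite{yu} for a recent addition), so one would like to know how far this
construction goes.
\begin{enumerate}[(i)]
\item Which Abelian surfaces, configurations of elliptic curves, finite
  groups and weights $\kappa$ give ball quotients?
\item Which non-arithmetic lattices does one get?
\end{enumerate}
We answer both questions. We assume no symmetry of the configuration, no
complex multiplication, and no bound on the number of curves or on the
multiplicities.

Write $t_r$ for the number of points that lie on exactly $r\geq2$ curves.
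The orbifold Miyaoka-Yau inequality (see~\cite{langer}) gives
$\sum r(r-4)t_r\leq 0$, and we will see that a ball quotient can only
occur in the case of equality. Most of the paper is devoted to this case.

\begin{thm}\label{thm:eight}
Up to isogeny, exactly eight configurations of elliptic curves in Abelian
surfaces, not all parallel, satisfy $\sum r(r-4)t_r=0$. They are the
configurations $\A_1,\dots,\A_8$ of section~\ref{sec:examples}.
\end{thm}

The answer to (i) is stated precisely in section~\ref{sec:statement}.
In short, it is the following.

\begin{thm}\label{thm:rough}
Up to isogeny, exactly 46 pairs of a configuration and a weight
$0<\kappa\leq1$ give a ball quotient for some finite group. Four of them
are those of~\cite{deraux}.
\end{thm}

\begin{thm}\label{thm:groups}
A non-arithmetic lattice obtained in this way is commensurable to a
Deligne-Mostow lattice, or to $\Sc(p,\sigma_1)$ with $p=3,4$ or $6$.
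\end{thm}

The examples are all arrangements of mirrors, and our contribution is
that the lists are complete. The configuration $\A_1$ is due to
Hirzebruch~\cite{hirz} (see also~\cite{bhh}), and $\A_3$ to
Holzapfel~\cite{holz}, who studied configurations with only quadruple
points. Kasparian and Holzapfel~\cite{kh} characterized $\A_1$ among
those with many components. Other inequalities between the $t_r$ were
obtained by Roulleau~\cite{roulleau}. Theorem~\ref{thm:eight} answers the
analogue for Abelian surfaces of a question of Hirzebruch on lines in
$\P^2$, whose real case is the subject of~\cite{panov}.

The proof goes as follows. We first write the Miyaoka-Yau defect as a sum
of squares, in the spirit of the work of de Borbon and Panov on
hyperplane arrangements~\cite{dbp}. When it vanishes we construct a
one-parameter family of flat connections, an elliptic version of the
Dunkl connections of~\cite{chl}. This family is rigid. It follows that
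its monodromy is periodic in the parameter, as for the periodic pencils
of Etingof and Varchenko~\cite{ev}, and is defined over an imaginary
quadratic field. Each singular point of the configuration then gives a
family of second order equations on $\P^1$ with real traces, a property
that fails for general Dunkl connections~\cite{dbp2}. We determine these
families by comparing Galois conjugate values of the parameter, as is
classically done for hypergeometric equations (see~\cite{bh}).

We do not treat configurations whose curves have different weights. The
weights are automatically equal when the image of the configuration in
the quotient is irreducible, as it is in~\cite{deraux}. Their equality is
used in an essential way in Lemma~\ref{lem:sym}.

\section{Configurations of elliptic curves}

A \emph{configuration} is a reduced divisor $D=\sum E_i$ in an Abelian
surface $A=V/\Lambda$, whose components are elliptic curves that are not
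all parallel. Its preimage is an arrangement of affine lines in $V$. Two
configurations are \emph{isogenous} if these arrangements are affinely
equivalent. We write $r_o$ for the multiplicity of a singular point $o$
of $D$, so that $D^2=\sum_o r_o(r_o-1)$. Extending Holzapfel's
terminology, we call $D$ \emph{proportional} if $\sum_o r_o(r_o-4)=0$.

\subsection{A sum of squares}

Since $D$ is ample, its Appell-Humbert form $H$ is a Hermitian inner
product on $V$. We denote adjoints by a star. Let $L_i\subset V$ be the
direction of $E_i$, let $P_i$ be the orthogonal projection with kernel
$L_i$, and put $n_i=2P_i-1$. This is a unit vector in the Euclidean
3-space of traceless Hermitian endomorphisms, with
$n\cdot n'=\frac12\tr(nn')$. In this way $\P(V)$ becomes the unit sphere,
and orthogonal lines become antipodal points. We write $S$ for the set of
all the $n_i$, and $S_o$ for the set of those with $o\in E_i$.

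The Hermitian form of $E_i$ is $2\nu_iH(P_i\,\cdot,\cdot)$ for some
$\nu_i>0$. These forms add up to $H$, and intersection numbers are
proportional to mixed determinants, so
\begin{equation}\label{eq:int}
\sum\nu_i=1,\qquad \sum\nu_in_i=0,\qquad
E_i\cdot E_j=D^2\,\nu_i\nu_j(1-n_i\cdot n_j).
\end{equation}

\begin{prop}\label{prop:squares}
Let $T=\sum\nu_i\,n_i\otimes n_i$. Then
$$
\frac13\sum_o r_o(4-r_o)=\sum_o\Big|\sum_{n\in S_o}n\Big|^2
+D^2\,\big|T-\tfrac13\mathrm{Id}\big|^2 .
$$
In particular $D$ is proportional if and only if every $S_o$ has sum zero
and $T=\frac13\mathrm{Id}$.
\end{prop}

\begin{proof}
The first sum on the right is
$\sum r_o+\sum_{i,j}(E_i\cdot E_j)(n_i\cdot n_j)$, which equals
$\sum r_o-D^2|T|^2$ by~\eqref{eq:int}. As $T$ has trace $1$, the right
hand side is $\sum r_o-D^2/3$.
\end{proof}

\begin{prop}\label{prop:cm}
Let $D$ be proportional.
\begin{enumerate}
\item The set $S$ does not lie on a circle, and the cosines
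  $n_i\cdot n_j$ are rational.
\item For every $i$, we have $\sum_{o\in E_i}(r_o-4)=0$.
\item There is an imaginary quadratic field $K$ such that $\Q\Lambda$ is
  a $K$-form of $V$, on which $iH$ takes values in $K$. The $P_i$ are
  defined over $K$.
\end{enumerate}
\end{prop}

\begin{proof}
A plane containing $S$ would contain $\sum\nu_in_i=0$, and $T$ would be
singular. We have $\nu_i=D\cdot E_i/D^2$, so the cosines are rational
by~\eqref{eq:int}. For (2), add the relations
$n_i\cdot\sum_{n\in S_o}n=0$ over $o\in E_i$. By~\eqref{eq:int}, this
shows that $E_i$ carries $\frac13D\cdot E_i$ singular points, and
$D\cdot E_i=\sum_{o\in E_i}(r_o-1)$.

Since there are three distinct directions, $A$ is isogenous to a square
$E\times E$, and the directions of its elliptic curves form $\P^1(K)$
with $K=\mathrm{End}(E)\otimes\Q$. By (1), $K\neq\Q$. The rest of (3)
holds because $\mathrm{Im}\,H$ is rational on $\Q\Lambda$.
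\end{proof}

\subsection{Eight examples}\label{sec:examples}

Put $\zeta=e^{\pi i/3}$, $\omega=\zeta^2$, and $E=\C/\Oc$, where $\Oc$ is
$\Z[i]$ or $\Z[\omega]$. The first six examples lie in $E\times E$.

For $\Oc=\Z[\omega]$, let $\A_1$ consist of $x=0$, $y=0$, $y=x$ and
$y=\zeta x$. We get $\A_2$ by adding the four orthogonal curves through
the origin, which are $y=(1+\zeta)x$, $x=(1+\bar\zeta)y$ and
$y=\pm\bar\zeta x$.

The next four consist of the graphs $y=ux$ for $u\in\Oc^\times$, together
with the curves $x=a$ and $y=a$ for $a$ in a finite set $\Sigma\subset E$:
$$
\begin{array}{llll}
\A_3:&\Oc=\Z[i],\ \Sigma=\{\frac12,\frac i2\};\qquad&
\A_4:&\Oc=\Z[i],\ \Sigma=\{0,\frac{1+i}2\};\\[3pt]
\A_5:&\Oc=\Z[\omega],\ \Sigma=E[2]\setminus\{0\};\qquad&
\A_6:&\Oc=\Z[\omega],\ \Sigma=E[\sqrt{-3}].
\end{array}
$$

Finally, $\A_7$ and $\A_8$ are the mirrors of the non-split and of the
split group with linear part $G_{12}$, in $(\C/\Z[\sqrt{-2}])^2$. The
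first consists of twelve curves permuted transitively~\cite[\S4]{deraux},
and the second of their translates through the origin. The other singular
points of $\A_8$ are the three nonzero points killed by $\sqrt{-2}$
(multiplicity 4), the twelve other points of order two (multiplicity 2),
and the sixteen nonzero points killed by $1+\sqrt{-2}$ or $1-\sqrt{-2}$
(multiplicity 3).

The numbers $t_r$ are listed in Table~\ref{tab:config}. They show that all
eight configurations are proportional.

\begin{table}[htbp]
\begin{tabular}{|c|l|c|l|}
\hline
 & Singular points & $m_i$ & Scalars\\
\hline
$\A_1$ & $t_4=1$ & 3 & $k_4=6$\\
$\A_2$ & $t_2=8,\ t_4=3,\ t_8=1$ & 3 & $k_4=2,\ k_8=6$\\
$\A_3$ & $t_4=6$ & 2 & $k_4=4$\\
$\A_4$ & $t_2=6,\ t_6=2$ & 4 & $k_6=4$\\
$\A_5$ & $t_3=4,\ t_4=9,\ t_6=1$ & 2 & $k_3=3,\ k_4=2,\ k_6=6$\\
$\A_6$ & $t_2=13,\ t_5=4,\ t_8=1$ & 2, 3, 6 & $k_5=3,\ k_8=6$\\
$\A_7$ & $t_3=16,\ t_4=6,\ t_6=4$ & 2 & $k_3=1,\ k_4=k_6=2$\\
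$\A_8$ & $t_2=12,\ t_3=16,\ t_4=3,\ t_{12}=1$ & 2 & $k_3=1,\ k_4=k_{12}=2$\\
\hline
\end{tabular}
\medskip
\caption{The eight proportional configurations.}\label{tab:config}
\end{table}

The last two columns refer to the full group $G$ of affine symmetries of
the arrangement. The number $m_i$ is the order of the subgroup fixing a
line pointwise, and $k_r$ is the order of the group of scalars in the
stabilizer of a point of multiplicity $r$. They cannot be larger than
indicated: a reflection must preserve $S_o$ for every $o$ on its mirror,
and a scalar must be a root of unity in $K$ that preserves the set of
points of highest multiplicity. For $\A_1,\A_2,\A_4$ these points form a
lattice, and the values are attained in its semi-direct product with the
Shephard-Todd group $G_5,G_5,G_8$ respectively. For $\A_3,\A_5,\A_6$ they
are attained using $\Oc^\times\times\Oc^\times$, the exchange of the
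factors and, for $\A_3$, the translation by $(\frac{1+i}2,\frac{1+i}2)$.
For $\A_7$ and $\A_8$ they are attained in the reflection group.

\section{Statement of the main result}\label{sec:statement}

Let $D$ be a configuration, $F$ a finite group of automorphisms of the
surface $A$ that preserves $D$, and $0<\kappa\leq1$. Let
$\widehat A\to A$ be the blow-up of an $F$-invariant set $\mathcal B$ of
singular points of $D$, with exceptional curves $C_o$. Let $\widehat D$
be the strict transform of $D$, and consider an $F$-invariant
$\Q$-divisor
$$
\Delta=\kappa\widehat D+\sum_{o\in\mathcal B}b_oC_o .
$$
On $Y=\widehat A/F$, define $\Delta_Y$ by requiring that $K_Y+\Delta_Y$
pull back to $K_{\widehat A}+\Delta$.

\begin{dfn}
We say that $(A,D,F,\kappa)$ \emph{gives a ball quotient} if the
following holds for some choice of $\mathcal B$ and of the $b_o$. The
pair $(Y,\Delta_Y)$ is log-canonical with coefficients of the form
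$1-1/n$, $n\in\{1,2,\dots,\infty\}$, the divisor $K_Y+\Delta_Y$ is nef,
and the log-terminal locus is isomorphic as an orbifold to
$\Gamma\backslash\H^2$ for a lattice $\Gamma\subset PU(2,1)$.
\end{dfn}

The four surfaces in the main theorem of~\cite{deraux} are of this form,
with $D=\A_7$ and $F=G_{12}$.

\begin{thm}\label{thm:main}
If $(A,D,F,\kappa)$ gives a ball quotient, then $D$ is isogenous to one of
$\A_1,\dots,\A_8$, and $\kappa$ is one of the values in
Table~\ref{tab:weights}. Conversely, each entry gives a ball quotient
when $\Lambda$ is the translation subgroup of the full symmetry group
$G$, and $F=G/\Lambda$. One blows up the points with $\kappa r_o>2$, and
takes $b_o=2-\kappa r_o/2$. Any other ball quotient with the same
arrangement and weight is a finite orbifold cover of this one.
\end{thm}

\begin{table}[htbp]
\begin{tabular}{|c|c|l|}
\hline
 & $\kappa$ & $p$\\
\hline
$\A_1$ & $1-3/p$ & $4,5,6,7,8,9,10,12,15,18,24,42,\infty$\\
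$\A_2$ & $1-3/p$ & $4,5,6,8,12$\\
$\A_3$ & $1-2/p$ & $3,4,5,6,8,12,20,\infty$\\
$\A_4$ & $1-4/p$ & $5,6,7,8,9,10,12,18$\\
$\A_5$ & $1-2/p$ & $3,4,6,12,\infty$\\
$\A_6$ & $1-1/p$ & $2$\\
$\A_7$ & $1-2/p$ & $3,4,6,\infty$\\
$\A_8$ & $1-2/p$ & $3,4$\\
\hline
\end{tabular}
\medskip
\caption{The weights that give ball quotients.}\label{tab:weights}
\end{table}

\section{A pencil of flat connections}\label{sec:pencil}

In sections~\ref{sec:pencil} to~\ref{sec:global}, $D$ is proportional.

\subsection{Construction}

Choose an origin and unitary coordinates $z$ on $V$, written as a column.
Let $\theta_i$ be the canonical theta function of $E_i$. Then
$g_i=\log|\theta_i|^2-2\pi\nu_i\,z^*P_iz$ is a function on $A$. It is
constant in the direction $L_i$, and up to a constant it does not depend
on the origin. The condition $T=\frac13\mathrm{Id}$ says that
$\sum2\nu_iP_i\tr(P_iM)=\frac13(M+\tr M)$ for every matrix $M$. So, with
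$c=\pi/3$, the forms
$$
\widehat\Phi=\sum P_i\,\partial g_i,\qquad \Phi=\sum P_i\,d\log\theta_i
$$
satisfy $\Phi=\widehat\Phi+c(dz\,z^*+z^*dz)$. Moreover
$\widehat\Phi\wedge dz=\Phi\wedge dz=0$. Because $\dim V=2$, there is a
unique row $B$ of $(1,0)$-forms with $dz\wedge B=-\Phi\wedge\Phi$. Define
$\widehat B$ from $\widehat\Phi$ in the same way. Then
\begin{equation}\label{eq:B}
B=\widehat B-c\,z^*\widehat\Phi-c^2(z^*dz)z^* .
\end{equation}
Put
$$
\Omega=\mat{\Phi}{dz}{B}{0},\qquad
\widehat\Omega=\mat{\widehat\Phi}{dz}{\widehat B}{0},\qquad
U=\mat{1}{0}{cz^*}{1}.
$$
The form $\Omega$ is meromorphic on $V$, the form $\widehat\Omega$ is
smooth on $A\setminus D$, and their traceless parts satisfy
$\Omega_0=U^{-1}\widehat\Omega_0U$.

\begin{prop}\label{prop:flat}
For any choice of origin, $B$ is holomorphic near the origin, and
$d\Omega=\Omega\wedge\Omega=0$.
\end{prop}

\begin{proof}
The function $\sum_{j\neq i}[P_i,P_j]g_j$ on $E_i$ has no singularities,
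since each $S_o$ has sum zero. Its Laplacian is constant, so it is
constant. Hence $P_i$ commutes with the restriction of
$\sum_{j\neq i}P_j\partial g_j$ to $E_i$. If $E_i$ passes through the
origin, $P_i$ also commutes with $dz\,z^*$ along $L_i$, so
$\Phi\wedge\Phi$ has no residue along $L_i$. This proves the first claim.

The form $z^*\widehat\Phi$ is bounded near the origin. As the origin is
arbitrary, \eqref{eq:B} shows that $\widehat B$ is bounded on
$A\setminus D$, and that $\partial\widehat B=dB$ is holomorphic on all of
$A$. So $\partial\widehat B$ is constant, and it vanishes by Stokes'
theorem applied to $\widehat B\wedge d\bar z_1\wedge d\bar z_2$. Thus
$d\Omega=0$.

Write $\Omega=\Omega_1dz_1+\Omega_2dz_2$. The two upper blocks of
$[\Omega_1,\Omega_2]$ vanish by construction, and the lower right entry
vanishes because the trace does. The two remaining entries are
$\tr(\Omega_a[\Omega_1,\Omega_2])=0$, $a=1,2$.
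\end{proof}

So the system $dY=t\Omega_0Y$ is integrable for every $t\in\C$. For
$\widehat Y=UY$ it reads
\begin{equation}\label{eq:system}
d\widehat Y=(dU\,U^{-1}+t\widehat\Omega_0)\widehat Y,
\end{equation}
which is defined on $A\setminus D$. Let $\rho_t$ be its monodromy, a
representation of $\pi_1=\pi_1(A\setminus D)$ in $SL(V\oplus\C)$.

\subsection{Rigidity}

Put $s^2=2\pi it$ and $q^a=e^{as^2}$. For $\lambda\in V$, put
$\lambda^\vee=\lambda^*/(6i)$ and
$$
X(\lambda)=\mat{0}{\lambda}{\lambda^\vee}{0}.
$$
We extend $P_i$ by zero to $V\oplus\C$. After rescaling the last
coordinate by a multiple of $s$, the matrix of~\eqref{eq:system} is a
polynomial in $s$, of the form $sX(dz)+O(s^2)$. So we get a
representation $\rho:\pi_1\to SL_3(\C[[s]])$ with the following
properties.
\begin{enumerate}[(a)]
\item If $\gamma$ maps to $\lambda\in\Lambda$, then
  $\rho(\gamma)\equiv1+sX(\lambda) \bmod s^2$.
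\item If $\gamma$ is a meridian of $E_i$, then
  $\rho(\gamma)=q^{-1/3}(1+(q-1)\Pi_\gamma)$, where $\Pi_\gamma$ is an
  idempotent congruent to $P_i$ modulo $s$.
\end{enumerate}

\begin{lem}\label{lem:rigid}
Let $R=\C$ or $\C[\varepsilon]/(\varepsilon^2)$. Every representation
$\rho':\pi_1\to SL_3(R[[s]])$ that satisfies (a) and (b) is conjugate to
$\rho$.
\end{lem}

\begin{proof}
Suppose that $\rho'\equiv\rho\bmod s^{k+1}$ and
$\Pi'_\gamma\equiv\Pi_\gamma\bmod s^k$, as is the case for $k=1$. We
improve $k$ to $k+1$ by conjugating by a matrix $\equiv1\bmod s^k$.

The coefficient of $s^{k+1}$ in $\rho'-\rho$ is additive and vanishes on
meridians. It therefore extends to an $\R$-linear map $\xi$ from $V$ to
traceless matrices. The coefficient $\eta_i$ of $s^k$ in
$\Pi'_\gamma-\Pi_\gamma$ depends only on the curve $E_i$, and
$\eta_i=P_i\eta_i+\eta_iP_i$. The equations below are linear, so we may
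assume that $\xi$ and $\eta_i$ have complex entries. Write
$$
\xi=\mat{\xi_1}{\phi}{\psi}{\xi_0},\qquad \eta_i=\mat{e_i}{b_i}{c_i}{0}.
$$
A meridian of $E_i$ commutes with a lift of each element of
$\Lambda\cap L_i$. At a singular point $o$, suitable meridians of the
curves through $o$ commute with their product. These two facts give
\begin{gather}
e_i\lambda+P_i\phi(\lambda)=0,\quad
\lambda^\vee e_i+\psi(\lambda)P_i=0\qquad(\lambda\in L_i),\label{eq:R1}\\
\Big[P_i,\sum e_j\Big]=0,\quad P_i\sum b_j=\frac{r_o}2b_i,\quad
\sum c_jP_i=\frac{r_o}2c_i\qquad(o\in E_i),\label{eq:R2}
\end{gather}
where the sums run over the curves through $o$.

An antilinear map $J$ that preserves every $L_i$ is zero, since otherwise
the equation $\det(v,Jv)=0$ would put $S$ on a circle. So~\eqref{eq:R1}
shows that $\phi$ is $\C$-linear and $\psi$ is antilinear. After a
conjugation we may assume that $\phi=0$ and
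$\sum\nu_ib_i=0=\sum\nu_ic_i$. Write $\psi(\lambda)=\lambda^\vee M$.
Then~\eqref{eq:R1} gives $e_i=-(1-P_i)MP_i$. At a point with $r_o\geq3$,
the traceless matrix $\sum e_j$ is scalar by~\eqref{eq:R2}, hence
$$
0=-\tr\Big(M^*\sum e_j\Big)=\sum|(1-P_j)MP_j|^2 .
$$
So $M$ preserves three lines. It is scalar, and all the $e_i$ vanish.

Pair the second equation of~\eqref{eq:R2} with $b_i$, and add over $i$
and $o$. By~\eqref{eq:int},
$$
\sum_i\sum_{o\in E_i}\Big(\frac{r_o}2-1\Big)|b_i|^2
=\sum_{i,j}(E_i\cdot E_j)\,b_i^*b_j
=-D^2\Big|\sum\nu_i\,n_i\otimes b_i\Big|^2 .
$$
By Proposition~\ref{prop:cm}(2), all the $b_i$ vanish. The same goes for
the $c_i$, so $\eta_i=0$.

Finally, a commutator in $\pi_1$ is a product of meridians and their
inverses. Hence $[\xi(\lambda),X(\mu)]$ is symmetric in $\lambda$ and
$\mu$. Its lower right entry $M\lambda^\vee\mu$ gives $M=0$. Its
off-diagonal blocks are $(\xi_1-\xi_0)(\lambda)\mu$ and
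$-\mu^\vee(\xi_1-\xi_0)(\lambda)$, so $\xi_1-\xi_0$ is both linear and
antilinear. Thus $\xi=0$.
\end{proof}

\begin{prop}\label{prop:periodic}
For $\gamma\in\pi_1$, the function $\tr\rho_t(\gamma)$ is a finite sum
$\sum c_aq^a$ with $a\in\Q$ and $c_a\in K$. For real $t$, we have
$\tr\rho_t(\gamma^{-1})=\overline{\tr\rho_t(\gamma)}$.
\end{prop}

\begin{proof}
Let $f=\tr\rho(\gamma)$. The $P_i$ and the $X(\lambda)$,
$\lambda\in\Lambda$, are defined over $K$. So applying an automorphism of
$\C$ over $K$ to the coefficients of $\rho$ preserves (a) and (b), and
Lemma~\ref{lem:rigid} gives $f\in K[[s]]$. Next, extend complex
conjugation to $\C[[s]]$ so that it fixes $\sqrt t$. The inverse adjoint
of $\rho$ satisfies (a) and (b) after conjugation by a constant diagonal
matrix. This gives the second claim.

If $f$ were transcendental over $\C(q)$, there would be a derivation
$\delta$ of the field $\C((s))$ over $\C(q)$ with $\delta f\neq0$. As
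$\pi_1$ is finitely generated, $\rho+\varepsilon s^n\delta\rho$ satisfies
(a) and (b) for large $n$. This contradicts the lemma.

So the entire function $f(t)$ is algebraic over $\C(q)$. Its translates
by integers satisfy the same equation, so it has an integer period $N$.
Being holomorphic and algebraic in $q^{1/N}\in\C^*$, it is a Laurent
polynomial. Its Taylor coefficients in $s^2$ lie in $K$, hence so do the
$c_a$, by Vandermonde.
\end{proof}

\section{The singular points of a proportional configuration}\label{sec:local}

By a \emph{$g$-gon} we mean a regular $g$-gon on a great circle. Adding
the two poles gives a \emph{$g$-bipyramid}. A \emph{$g$-pyramid} consists
of the north pole and a regular $g$-gon at height $-1/g$.

\begin{prop}\label{prop:local}
Each $S_o$ is an antipodal pair, a $g$-gon or a $g$-bipyramid with
$g=3,4,6$, or the vertex set of a regular tetrahedron, a cube or a
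cuboctahedron.
\end{prop}

This is clear for $r_o\leq3$, since $S_o$ has sum zero. Fix $o$ with
$r=r_o\geq3$, and write $S_o=\{n_1,\dots,n_r\}$.

\subsection{A differential equation on the sphere}

From now on $z$ is an affine coordinate on $\P(V)$. Let $z_j$ be the
coordinate of $L_j$, and $z_j^*$ that of its antipode. Let $\chi_t$ be
the character of the monodromy of
\begin{equation}\label{eq:fuchs}
Y'=\frac t2\sum_j\frac{n_j}{z-z_j}\,Y .
\end{equation}
Take $o$ as origin, and let $\ell_j$ be linear equations of the $L_j$. By
Proposition~\ref{prop:flat}, $\Omega-\sum P_j\,d\log\ell_j$ is holomorphic
near $o$. Shrinking a loop $\gamma$ near $o$ by homotheties, we get
\begin{equation}\label{eq:restrict}
\tr\rho_t(\gamma)=q^{-l/3}\big(1+q^{l/2}\chi_t(\gamma)\big),
\end{equation}
where $l$ is the linking number of $\gamma$ with $D$. Since
$\chi_t(\gamma)=\chi_t(\gamma^{-1})$, Proposition~\ref{prop:periodic}
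shows that $\chi_t$ is real for real $t$, and that each $\chi_t(\gamma)$
is a $K$-linear combination of rational powers of $q$.

Take a general coordinate, and put $\psi=\det(Y,(z,1))$ and
$\varphi=\det(Y,(1,0))$. Using $\sum n_j=0$, the system becomes
$\psi'=\alpha\psi+(1-rt/2)\varphi$ and
$\varphi'=\beta\psi-\alpha\varphi$, with
$$
\alpha=\frac t2\sum\frac1{z-z_j},\qquad
\beta=t\sum\frac1{(z_j-z_j^*)(z-z_j)} .
$$
So $\chi_t$ is also the character of the equation
\begin{equation}\label{eq:ode}
\psi''=Q_t\psi,\qquad Q_t=\alpha'+\alpha^2+(1-rt/2)\beta
\end{equation}
(by continuity if $t=2/r$). Under M\"obius changes of coordinate, $\psi$
behaves as a section of $\Oc_{\P^1}(1)$, and $Q_t$ as a quadratic
differential.

We now take $t$ real and put $y=-t/2$, so that the exponents at $z_j$ are
$-y$ and $1+y$. We call $y$ \emph{reducible} if the monodromy is. An
invariant line is spanned by a solution
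\begin{equation}\label{eq:psi}
\psi=\prod_{j\in J}(z-z_j)^{-y}\prod_{j\in J^c}(z-z_j)^{1+y}
\prod_{a=1}^n(z-v_a)
\end{equation}
of total degree $1$, where the $v_a$ are distinct regular points. Put
$\delta=|J|-|J^c|$ and $e=|J^c|+n$. The condition on the degree is
\begin{equation}\label{eq:deg}
e=1+y\delta .
\end{equation}

\begin{lem}\label{lem:red}
The reducible values in $(-1,0)$ are $-1/r$ and possibly $-1+1/r$. At
$-1/r$, the only invariant line is spanned by $\psi_0=\prod(z-z_j)^{1/r}$.
If $y>0$ is reducible, then $\delta>0$.
\end{lem}

\begin{proof}
For $-1<y<0$ the two exponents are positive with sum $1$. As $r\geq3$,
total degree $1$ forces $n=0$, with the smaller exponent at every $z_j$.
Conversely $\psi_0$ is a solution for $t=2/r$. If $\delta\leq0$ then
$e\geq|J^c|\geq2$, which contradicts~\eqref{eq:deg} when $y>0$.
\end{proof}

An irreducible subgroup of $SL(2,\C)$ with real traces preserves a
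non-degenerate Hermitian form, unique up to a real factor. Clearing
common zeros, we get a family of nonzero invariant forms $h_t$ on the
solutions of~\eqref{eq:ode}, continuous for $t\in\R$ and locally analytic
up to scale. The form $h_0$ is definite: differentiating at $t=0$ shows
that it makes all the $n_j$ self-adjoint, so it is a multiple of $H$.

\begin{lem}\label{lem:sym}
We have $Q_t=t(t-2)Q$, with $Q$ independent of $t$. In a coordinate with
$z_j=0$ and $z_j^*=\infty$,
\begin{equation}\label{eq:Q}
z^2Q=\tfrac14+\sum_{k\geq2}q_kz^k .
\end{equation}
\end{lem}

\begin{proof}
Let $\psi_z$ be the solution that vanishes at $z$ with derivative $1$.
The function $u_t(z)=h_t(\psi_z,\psi_z)$ is single valued. For $0<t<1$ it
has the form $a_j|\psi_j^-|^2+a_j'|\psi_j^+|^2$ near $z_j$, where
$\psi_j^-$ and $\psi_j^+$ have exponents $t/2$ and $1-t/2$.

Consider the set of $t\in(0,1)$ for which $u_t$ and all the $a_j$ are
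positive. It is open, and it contains small $t$ if we take $h_0$
positive. We check that it is closed. At a limit point, $u_t\geq0$. If
$h_t$ is non-degenerate, then $a_j\neq0$, and $u_t>0$ because
$z\mapsto[\psi_z]$ is an open map. If $h_t$ is degenerate, then $t=2/r$
and $u_t$ is a positive multiple of $|\psi_0|^2$, by Lemma~\ref{lem:red}.

So $u_t>0$ for $0<t<1$. As $h_1$ is non-degenerate, $u_1>0$ as well. For
$t=1$ the two exponents are equal. Hence $h_1$ is indefinite, and
$u_1=O(|z-z_j|\log|z-z_j|^{-1})$. So $u_1^{-2}|dz|^2$ is a complete metric
of constant negative curvature, and for $t=1$ equation~\eqref{eq:ode}
gives the Fuchsian uniformization of the punctured sphere.

The double poles of $Q_t$ have coefficient $t(t-2)/4$. So the derivative
$\dot Q$ at $t=1$ has at most simple poles, and it is a cusp form of
weight $4$ for the Fuchsian group. The derivative of the monodromy is the
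Eichler-Shimura class of a nonzero multiple of $\dot Q$. This class is
real, because the monodromy stays conjugate into $SU(1,1)$. By the
Eichler-Shimura isomorphism~\cite[Ch.~8]{shimura}, the space of classes
of holomorphic cusp forms meets its conjugate only in $0$. So $\dot Q=0$.

Since $Q_t$ is quadratic in $t$ and $Q_0=0$, the first claim follows.
Then $-2Q$ is the coefficient of $t$ in $\alpha'+\beta$, which
gives~\eqref{eq:Q}.
\end{proof}

By~\eqref{eq:Q}, in that coordinate a solution of exponent $-y\neq0$
without logarithm is a multiple of $z^{-y}(1+O(z^2))$. For $\psi_0$ this
says that, in any coordinate,
\begin{equation}\label{eq:fekete}
\sum_{l\neq j}\frac1{z_j-z_l}=\frac{r-1}{z_j-z_j^*} .
\end{equation}

\subsection{Galois conjugation}

Let $w\in\{2,4,6\}$ be the number of roots of unity in $K$.

\begin{lem}\label{lem:galois}
The character is invariant under $y\mapsto-1-y$ and $y\mapsto y+w$.
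Suppose that $w=4$ or $6$. Then the reducibility of a fraction $y=b/d$ in
lowest terms depends only on $d$ and on $b\bmod w$. Moreover $r\leq w+2$
or $r=2w+2$.
\end{lem}

\begin{proof}
The first symmetry is Lemma~\ref{lem:sym}. A character is determined by
finitely many traces, so $\chi$ has a least period $m$ in $y$. It is an
integer, since a meridian has trace $2\cos2\pi y$. The traces are thus
Laurent polynomials over $K$ in $x=e^{-2\pi iy/m}$, invariant under
$x\mapsto\epsilon/x$ with $\epsilon=e^{2\pi i/m}$. They are then invariant
under $x\mapsto\epsilon'/x$ for every conjugate $\epsilon'$ of $\epsilon$
over $K$, hence under $x\mapsto(\epsilon'/\epsilon)x$. By minimality of
$m$, we get $\epsilon\in K$, so $m$ divides $w$.

If $w=4$ or $6$, then $K=\Q(e^{2\pi i/w})$. Reducibility means that all
commutators have trace $2$, so it is preserved by conjugation over $K$.
Hence if $b/d$ is reducible, so is $ub/d$ for every $u\equiv1\bmod w$
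prime to $d$. By the Chinese remainder theorem, these are modulo $w$ all
the reduced fractions $b'/d$ with $b'\equiv b\bmod w$.

Apply this to $-1/r$. By Lemma~\ref{lem:red}, no $u\equiv1\bmod w$ with
$1<u<r-1$ is prime to $r$. If $r>w+2$, taking $u=w+1$ shows that $w+1$
divides $r$. If also $r\neq2w+2$, then $r\geq15$, and $u=13$ shows that
$13$ divides $r$. The largest divisor $r'$ of $r$ prime to $w$ is then at
least $65$. One of $r'-2$, $r'-4$ (if $w=4$) or of $r'-4$, $r'-6$ (if
$w=6$) is a forbidden $u$.
\end{proof}

\subsection{Two sources of symmetry}

\begin{lem}\label{lem:sign}
Let $y>0$.
\begin{enumerate}
\item If $y\notin\frac12\Z$ is reducible, then $\det h$ changes sign at
  $y$.
\item If $y\in\frac12\Z$ and $h$ is definite just to one side of $y$,
  then it is definite at $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t_0=-2y$ and $\epsilon=t-t_0$.

(1) Take an analytic basis that diagonalizes the monodromy around $z_1$.
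Then $h=\mathrm{diag}(h',h'')$, and every monodromy matrix $M$ satisfies
$h''M_{21}=-h'\overline{M_{12}}$. Let $o_{12}$ and $o_{21}$ be the least
orders in $\epsilon$ of these two entries, as $M$ varies. The order of
$h'h''$ has the parity of $o_{12}+o_{21}$, which is positive by
reducibility. If it were at least $2$, then $M\mapsto M_{11}$ would be a
character modulo $\epsilon^2$, with values $e^{\pm\pi it}$ on meridians.
The product of the meridians would give
$e^{\pi i\delta t}\equiv1\bmod\epsilon^2$, contradicting $\delta\neq0$.

(2) Otherwise $h_{t_0}$ has rank one, and its kernel is spanned by a
solution~\eqref{eq:psi} with $|J|>r/2$. The solution $\psi_j^+$ with the
larger exponent at $z_j$ is analytic in $t$ near $t_0$. For $j\in J$ it
is not in the kernel at $t_0$. So the $h_t$-angles between the lines
$\C\psi_j^+$, $j\in J$, tend to $0$ as $t\to t_0$ from the definite side.
In $h_t$-orthonormal bases, the monodromy around $z_j$ is
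$\pm\exp(\pi i\epsilon\,n_j(t))$, where the unit vector $n_j(t)$ is
determined by the line $\C\psi_j^+$. These matrices have product $1$, so
$\sum n_j(t)\to0$. This is impossible, since more than half of the
vectors become equal in the limit.
\end{proof}

So $h$ is definite at a positive $y\in\frac12\Z$ exactly when the interval
$(0,y)$ contains an even number of reducible values outside $\frac12\Z$.
Write $k=2y+1$ for the difference of the exponents. At nearby irreducible
values, definiteness depends only on the character. By
Lemmas~\ref{lem:galois} and~\ref{lem:sign}(2), definiteness at an integer
$k\geq1$ therefore depends only on $\pm k\bmod2w$.

\begin{lem}\label{lem:rot}
Let $\ell\geq2$. If $h$ is definite for all integers $k\geq1$ not
divisible by $\ell$, then $S_o$ is invariant under the rotation of order
$\ell$ about each of its points.
\end{lem}

\begin{proof}
For such $k$, the monodromy around $z_j$ is unitary with equal
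eigenvalues, so there are no logarithms. Suppose that $k$ is the least
index not divisible by $\ell$ with $q_k\neq0$ in~\eqref{eq:Q}. For this
value of the parameter, a solution $z^{-y}\sum a_nz^n$ with $a_0=1$
satisfies
$$
n(n-k)a_n=(k^2-1)\sum_{i\geq2}q_ia_{n-i}.
$$
So $a_n=0$ for $n<k$ not divisible by $\ell$, and $n=k$ gives $q_k=0$, a
contradiction. Hence $Q\,dz^2$ is invariant under the rotation, and so is
its set of poles.
\end{proof}

\begin{lem}\label{lem:few}
Let $y>0$ be reducible, with $y\notin\frac12\Z$. If $e\geq3$, then
$|J|\leq(e-1)^2+1$. If $e=2$, then $S_o$ is a polygon, a pyramid or a
bipyramid.
\end{lem}

\begin{proof}
View $\psi\psi_0^{ry}$ as a multivalued homogeneous function
$\prod_{a=1}^e\lambda_a^{\mu_a}$ on $V$. Here the $\lambda_a$ are
non-proportional linear forms, and $\mu_a>0$. Sending $[v]$ to the kernel
of $\sum\mu_a\lambda_a/\lambda_a(v)$ defines a self-map $R$ of $\P(V)$ of
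degree $e-1$, whose fixed points are the zeros of the $\lambda_a$. By the
remark preceding~\eqref{eq:fekete}, $R(z_j)=z_j^*$ for $j\in J$. So if
$\iota$ is the antipodal map, $\iota R$ fixes these points. If $e\geq3$,
the holomorphic map $(\iota R)^2$ has degree $(e-1)^2>1$, and the bound
follows.

If $e=2$, then $|J|\geq\delta=1/y\geq3$. So $\iota R$ is the reflection in
a circle, and $\iota R\iota=R^{-1}$. Hence $\iota$ exchanges the two fixed
points of $R$. Place them at $0$ and $\infty$, with $z^*=-1/\bar z$. The
$z_j$ with $j\in J$ then have the same modulus, and the others are at $0$
or $\infty$. Multiply~\eqref{eq:fekete} by $z_j$ and take imaginary
parts. This says that the arguments $\vartheta_j$, $j\in J$, taken in
increasing order, form a critical point of
$\sum_{j<l}\log\sin\frac12(\vartheta_l-\vartheta_j)$. That function is
strictly concave modulo rotations, so the arguments are equally spaced.
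The height of the circle is determined by $\sum n_j=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

Let $r\geq4$. We first show that either $S_o$ is a polygon, a pyramid or
a bipyramid, or Lemma~\ref{lem:rot} applies. If $w=2$, every odd $k$ is
$\pm1\bmod2w$, so the lemma applies with $\ell=2$. Let $w=4$ or $6$, and
assume that $S_o$ is not a polygon, a pyramid or a bipyramid.

By~\eqref{eq:deg}, a positive reducible value outside $\frac12\Z$ is a
reduced fraction $b/d$ with $3\leq d\leq r\leq2w+2$. Consider its class
under the equivalence of Lemma~\ref{lem:galois}. The classes that do not
meet $(-1,0)$ have the following values of $(d;\,b\bmod w)$:
$$
w=4:\ (3;0),\ (3;1),\ (6;1);\qquad
w=6:\ (3;1),\ (3;2),\ (4;1),\ (5;0),\ (5;1),\ (10;1).
$$
If one of them is reducible, then so is $1/d$, using $y\mapsto-1-y$ when
necessary. For $y=1/d$ we have $\delta=(e-1)d$. By Lemma~\ref{lem:few},
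$e\geq3$ and $(e-1)d\leq(e-1)^2+1$, so $d\leq e-1$. As $\delta\leq14$,
this forces $d=3$ and $\delta=9$ or $12$. Since $r\geq\delta$ and
$r\equiv\delta\bmod2$, we must have $w=6$ and $r=14$. In that case these
classes meet $(0,2)$ in the pair $\{1/3,2/3\}$, which does not affect
definiteness at $y=1$ or $y=2$.

By Lemma~\ref{lem:red}, the other reducible values are exactly the
reduced fractions $b/r$ with $b\equiv-1$ or $1-r\bmod w$. We list the
numerators of those in $(0,1)$ for $w=4$, and of those in $(0,2)$ for
$w=6$.
$$
\begin{array}{c|cccc}
w=4&r=4&5&6&10\\ \hline
b&1,3&3,4&\text{none}&3,7
\end{array}
$$
$$
\begin{array}{c|cccccc}
w=6&r=4&5&6&7&8&14\\ \hline
b&3,5&2,8&1,5,7,11&5,6,11,12&5,11&5,11,17,23
\end{array}
$$
For $w=4$, the form is definite at $y=1$, so at all odd $k$. For $w=6$
and $r=6,7,14$, it is definite at $y=1$ and $y=2$, so again at all odd
$k$. For $w=6$ and $r=4,8$, it is definite at $y=\frac12,\frac32,2$, so
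at all $k$ prime to $3$. In all these cases Lemma~\ref{lem:rot} applies.

There remains $w=6$, $r=5$. For $y=2/5$ we have $\delta=5$ and $n=3$. In a
suitable coordinate, $\psi=f^{-2/5}(z^3-1)$ and $\psi_0=f^{1/5}$, with
$\deg f\leq5$. Lemma~\ref{lem:sym} gives
$\psi''/\psi=-\frac72\psi_0''/\psi_0$, that is
$$
(z^3-1)f''-8z^2f'+20zf=0 .
$$
The solutions of degree at most $5$ are the multiples of $z^4+z$. So the
points are $0$, $\infty$ and the cube roots of $-1$.
By~\eqref{eq:fekete} the antipodal map is $-1/\bar z$, and $S_o$ is a
bipyramid after all.

When Lemma~\ref{lem:rot} applies, $S_o$ is a union of non-free orbits of a
non-cyclic finite rotation group. The cosines are rational. This excludes
the icosahedral group, and allows only $g=3,4,6$ for polygons, pyramids
and bipyramids. For the tetrahedral and octahedral groups it leaves the
tetrahedron, the cube, the octahedron and the cuboctahedron. The
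octahedron is the 4-bipyramid, and the 3-pyramid is the tetrahedron.

It remains to exclude the $g$-pyramids with $g=4,6$. Two opposite vertices
of the base have cosine $-7/8$ or $-17/18$. No other pair in any of our
sets has these cosines, and such a pair determines the pyramid. Let
$n_1,n_2$ be adjacent vertices of the base, let $n_3,n_4$ be the vertices
opposite to them, and let $D_a$ be the sum of the curves with direction
$n_a$. Both $D_1\cdot D_3$ and $D_2\cdot D_4$ count the points $o$ where
$S_o$ is this pyramid. Hence
$(D_1\cdot D_3)(D_2\cdot D_4)\leq(D_1\cdot D_2)(D_3\cdot D_4)$.
By~\eqref{eq:int} this means $n_1\cdot n_3\geq n_1\cdot n_2$, which is
false.\qed

\section{Proof of Theorem~\ref{thm:eight}}\label{sec:global}

Any two distinct directions meet at some point. By
Proposition~\ref{prop:local}, all cosines in $S$ lie in
$\{0,\pm\frac13,\pm\frac12,\pm1\}$.

We will use the following remark on nets. Consider three families of
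lines $\ell_a\in C_a$, where $\ell_1+\ell_2+\ell_3=0$. If every point that
lies on two of the families lies on the third, then $C_1,C_2,C_3$ are
cosets of one subgroup of $\C$.

\subsection{Some cosine is $\pm1/3$}

Then $S$ contains a tetrahedron. The squared cosines of a unit vector
with its vertices add up to $4/3$, so for $n\in S$ one of them is $1$.
Thus $S$ lies in a cube, and each $S_o$ is a pair, a tetrahedron or the
cube.

Take coordinates in which the directions of the tetrahedron are those of
$\A_1$, with the origin on four such lines. By the remark on nets, these
families are $x,\,y,\,y-x,\,y-\zeta x\in L$ for a lattice $L=\zeta L$.
After scaling, they form $\A_1$.

If $S$ is larger, some $S_o$ is the cube, and we take $o$ as origin. Each
of the two tetrahedra gives a copy of $\A_1$, whose vertices form
$\Z[\omega]$-lattices $\Lambda_1$ and $\Lambda_2$. Two families with
cosine $-1/3$ meet exactly in $\Lambda_1$ or $\Lambda_2$, and two with
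cosine $1/3$ meet exactly in $\Lambda_1\cap\Lambda_2$.
So~\eqref{eq:int} gives
$$
[\Lambda_1:\Lambda_1\cap\Lambda_2]\,[\Lambda_2:\Lambda_1\cap\Lambda_2]
=(4/3)^2/(2/3)^2=4 .
$$
No $\Z[\omega]$-module has order $2$, so we may assume
$\Lambda_1\subset\Lambda_2$. Every line then passes through a point of
$\Lambda_1$, and we get $\A_2$.

\medskip

In the remaining cases, $\sqrt2\,S$ generates a root lattice of rank
three. Its type is $A_3$, $A_1^3$ or $A_2\oplus A_1$.

\subsection{Type $A_3$}

Each $S_o$ is a pair, a polygon or the cuboctahedron, so it is invariant
under the half-turn about each of its points. Hence the reflection of
order two in a line $L$ of the arrangement permutes the lines that are
not parallel to $L$. It also permutes the parallel ones. Indeed such a
line contains a point $o$ with $r_o\geq3$, and at the image of $o$ the
directions can only have sum zero if the parallel line is present.

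These reflections preserve the discrete set of singular points, and their
commutators with $\Lambda$ span $V$. So they generate a crystallographic
group. The half-turns generate the octahedral group, so $S$ is the whole
cuboctahedron, and the linear part is $G_{12}$. By~\cite{popov} there are
two such groups. Each is transitive on its mirrors, so we get $\A_7$ or
$\A_8$.

\subsection{Types $A_1^3$ and $A_2\oplus A_1$}

Now $S$ lies in a 4- or 6-bipyramid. As $T=\frac13\mathrm{Id}$, the $\nu_i$
add up to $1/6$ at each pole. In suitable unitary coordinates, the lines
are $x\in\Sigma$, $y\in\Sigma'$, and the graphs of a set $\Gc$ of maps
$x\mapsto ux+c$. Here $\Gc$ contains the identity, $u^4=1$ or $u^6=1$
according to the type, and some $u$ is not $\pm1$. Write $C_u$ for the set
of those $c$ with $ux+c\in\Gc$.

By Proposition~\ref{prop:local}, a set $S_o$ that contains a pole and a
point of the equator is a square or a bipyramid. So $\Sigma'=\Sigma$,
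every $g\in\Gc$ preserves $\Sigma$, and the following holds.
\begin{itemize}
\item[$(*)$] For $g\in\Gc$ and $a\in\Sigma$, the $g'\in\Gc$ with
  $g'(a)=g(a)$ form a coset $gZ$, where $Z$ is a non-trivial group of
  rotations about $a$.
\end{itemize}
Let $\Theta$ be the group of direct isometries of $\Sigma$. After scaling,
its lattice of translations is $\Oc=\Z[i]$ or $\Z[\omega]$. We measure
densities relative to $\Oc$. Intersecting with a vertical curve and
using~\eqref{eq:int}, we get
\begin{equation}\label{eq:dens}
\sum_u\mathrm{dens}(C_u)=2\,|\Sigma/\Oc| .
\end{equation}
Each density is at most $1$. If the linear part of $\Theta$ had order $3$,
then $\Sigma$ would be a coset of $\Oc$, which has symmetry of order $6$.
So we may assume $\Theta=\Oc\rtimes\Oc^\times$.

The set $\Sigma/\Oc$ is invariant under $\Oc^\times$ and under no
translation. It consists of at most $|\Oc^\times|/2$ centers of rotation.
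So it is a single point, or else $\Oc=\Z[\omega]$ and it is
$E[2]\setminus\{0\}$ or $E[\sqrt{-3}]\setminus\{0\}$. For
$E[2]\setminus\{0\}$, \eqref{eq:dens} gives $\Gc=\Theta$, which is $\A_5$.
For $E[\sqrt{-3}]\setminus\{0\}$, $(*)$ shows that $\Gc$ is a union of
cosets of the subgroup of index two generated by the rotations of order
$3$. The left side of~\eqref{eq:dens} is then $3$ or $6$, while the right
side is $4$. So we may assume from now on that $\Sigma=\Oc$.

Let $\Oc=\Z[i]$. By $(*)$, $C_u=C_{-u}$ is a union of classes modulo $2$.
Each of the six directions has mass $1/6$, so there are two classes, and
we write $C_1=\{0,c\}\bmod2$. Each $S_o$ is invariant under half-turns, so
$gg'^{-1}g\in\Gc$ for non-parallel $g,g'\in\Gc$. Taking $g=ix+b$ and
$g'=x$ or $x+c$ gives $ic\equiv c$, so $c=1+i$. Taking $g=x$ gives
$iC_i=C_i$, so $C_i$ is $\{0,1+i\}$ or $\{1,i\}$. After a change of origin
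and scale, these are $\A_4$ and $\A_3$.

Let $\Oc=\Z[\omega]$. The equator consists of two triangles. The mass is
constant on each of them, by~\eqref{eq:int} and $T=\frac13\mathrm{Id}$. A
set $S_o$ that contains two vertices of a triangle contains the third. By
the remark on nets, $C_1$, $\omega C_\omega$, $\omega^2C_{\omega^2}$ are
cosets of a lattice $L\subset\Oc$. By~\eqref{eq:dens} the other triangle is
present as well. It gives a lattice $L'$, and the indices satisfy
$3/n+3/n'=2$. By symmetry, we may assume that $(n,n')=(2,6)$ or $(3,3)$.
By $(*)$, for all $a\in\Oc$ and $c\in C_1$,
$$
c+2a\in C_{-1}\qquad\text{or}\qquad c+(1-\omega)a\in C_\omega .
$$
In both cases, the first alternative holds for at most a third of the
pairs $(a,c)$. If $\omega L\neq L$, the second holds for a proportion
$1/n\leq1/2$ of them, which is not enough. So $L$ is an ideal, $n=n'=3$,
and by symmetry $L=L'=\sqrt{-3}\,\Oc$. The second alternative is now
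independent of $(a,c)$, so it holds. Thus $C_1=C_\omega=C_{\omega^2}$, and
similarly for the other triangle. After a translation, all the $C_u$ are
equal to $\sqrt{-3}\,\Oc$. This is $\A_6$.\qed

\section{Proof of the main result}

\subsection{Miyaoka-Yau equality}

Let $(Y,\Delta_Y)$ be as in section~\ref{sec:statement}, log-canonical
with coefficients $1-1/n$. Put $c_1^2=(K_Y+\Delta_Y)^2$, let $c_2$ be the
orbifold Euler characteristic of the log-terminal locus, and put
$\sigma_o=\kappa r_o$.

If $o\notin\mathcal B$, then $\sigma_o\leq2$. The local group at the image
of $o$ has order $|F_o|/e_o$, where $e_o=(1-\sigma_o/2)^2$. This is the
usual formula for the fundamental group of a Seifert fibered link. For
$o\in\mathcal B$, the strata of $C_o$ contribute $e_o=(1-b_o)(2-\sigma_o)$
to $|F|c_2$. Counting strata, we get
$$
|F|c_2=\sum_o(\sigma_o+e_o-1),\qquad
|F|c_1^2=\kappa^2D^2-\sum_{o\in\mathcal B}(1+b_o-\sigma_o)^2,
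$$
and therefore
\begin{equation}\label{eq:MY}
|F|(3c_2-c_1^2)=\frac{\kappa^2}4\sum_or_o(4-r_o)
+\sum_{o\in\mathcal B}\Big(b_o-2+\frac{\sigma_o}2\Big)^2 .
\end{equation}

Suppose that we have a ball quotient. Since $K_Y+\Delta_Y$ is nef,
$c_1^2$ is the volume of the logarithmic canonical class of the open
orbifold, and it equals $3c_2$ by Hirzebruch-Mumford proportionality. By
Proposition~\ref{prop:squares} and~\eqref{eq:MY}, $D$ is proportional and
$b_o=2-\sigma_o/2$. So Theorem~\ref{thm:eight} applies. As $b_o\leq1$, the
blown-up points are those with $\sigma_o>2$, and possibly some with
$\sigma_o=2$. The latter do not affect the log-terminal locus.

The group $F$ lifts to a subgroup of $G$. The condition on the
coefficients of $\Delta_Y$ thus implies that
\begin{equation}\label{eq:schwarz}
\frac{m_i}{1-\kappa}\in\Z\cup\{\infty\},\qquad
\frac{k_r}{\kappa r/2-1}\in\Z\quad\text{whenever }t_r>0\text{ and }\kappa r>2 .
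\end{equation}
For the full group, it is equivalent to~\eqref{eq:schwarz}. With the data
of Table~\ref{tab:config}, the solutions are the entries of
Table~\ref{tab:weights}, together with $\kappa=1$ for $\A_2,\A_4,\A_6$. For
$\kappa=1$ we have $|F|c_1^2=\frac34\sum(6-r_o)(r_o-2)$. This vanishes in
these three cases, which are therefore excluded.

\subsection{Ampleness}

Conversely, take an entry of Table~\ref{tab:weights}, with $F$,
$\mathcal B$ and the $b_o$ as in Theorem~\ref{thm:main}. The pair is
log-canonical, its coefficients have the required form, and
$c_1^2=3c_2$. We apply the theorem of Kobayashi, Nakamura and
Sakai~\cite{kns} to its log-canonical model. It shows that the
log-terminal locus is a ball quotient, provided that
$$
N=K_{\widehat A}+\Delta=\kappa\widehat D+\sum_{o\in\mathcal B}(3-\sigma_o/2)C_o
$$
is nef and big, and has positive degree on all curves other than those of
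coefficient $1$.

In the table $\sigma_o\leq6$, so $N$ is effective. Using
Proposition~\ref{prop:cm}(2), we find
$$
N\cdot C_o=3(\sigma_o/2-1)>0,\qquad
N\cdot\widehat E_i=3\sum_{o\in E_i}\min\{\kappa(r_o/2-1),\,1-\kappa\}.
$$
The second number is positive unless $\kappa=1$. So $N$ is nef, and
$N^2>0$ (for $\kappa=1$, by the formula above).

Suppose that $N$ has degree zero on the strict transform of another
irreducible curve $C$. Then $C$ meets $D$ only at points with
$\sigma_o=6$, and $D\cdot C=r\mu$, where $r=6/\kappa$ and $\mu$ is the sum
of the multiplicities of $C$ at these points. The curve $C$ is not
elliptic, since $D+C$ would violate Proposition~\ref{prop:squares}.
Adjunction and the Hodge index theorem give
$$
2+\mu^2/t_r-\mu\ \leq\ C^2\ \leq\ r^2\mu^2/D^2 .
$$
For $\A_2,\A_5,\A_8$ we have $t_r=1$ and $r^2/D^2<3/5$, so this is
impossible. The only other case is $\A_7$, with $t_r=4$ and $r^2/D^2=1/8$.
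There $\mu=4$, the curve $C$ is smooth through the four points, its class
is proportional to $D$, and $C^2=2$. It must be $G_{12}$-invariant, since
its images pass through the same four points. But the stabilizers of
these points preserve no tangent line. This proves
Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:rough}.\qed

\subsection{Identifying the groups}

For $\A_7$, the lattices are $\Sc(p,\sigma_1)$, and the one with
$p=\infty$ is arithmetic~\cite{deraux}. So Theorem~\ref{thm:groups}
follows from the next two propositions.

\begin{prop}
The lattices given by $\A_1,\dots,\A_6$ are commensurable to
Deligne-Mostow lattices.
\end{prop}

\begin{proof}
Let $\mu\in(0,1)^5$ have sum $2$. Consider the moduli space of
$\mu$-stable 5-tuples in $\P^1$, where the curve $x_i=x_j$ has weight
$\mu_i+\mu_j$. If its quotient by a group of permutations of equal weights
is an orbifold, then this is the Deligne-Mostow ball
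quotient~\cite{dm,mostow}.

For $\A_3,\A_5,\A_6$, the quotient of $E\times E$ by
$\Oc^\times\times\Oc^\times$ is $\P^1\times\P^1$. The diagonal gets weight
$\kappa$. Three horizontal and three vertical lines get weights
$w_1,w_2,w_3$, with sum $2+\kappa/2$. This is the moduli space for
$\mu=(w_1-\frac\kappa2,w_2-\frac\kappa2,w_3-\frac\kappa2,\frac\kappa2,\frac\kappa2)$.

For the others we use the Euclidean case of the theory
(see~\cite[Theorem~5.13]{chl}). Give the six lines $x_i=x_j$ of the
complete quadrilateral the weights $\mu_i+\mu_j$, for
$(\frac16,\frac16,\frac16,\frac12)$ or $(\frac14,\frac14,\frac14,\frac14)$.
The quotient by $\mathfrak S_3$, respectively $\mathfrak S_4$, is a flat
orbifold. Its local groups at the triple points are $G_4$ and $G_5$,
respectively $G_8$. By symmetry, the preimage of the six lines in $\C^2$
satisfies the criterion of Proposition~\ref{prop:squares}. Some $S_o$ is a
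cube, respectively an octahedron, so by Theorem~\ref{thm:eight} the
preimage is $\A_2$, respectively $\A_4$. In the first case, the preimage
of the three lines $x_i=x_4$ is $\A_1$. Adding the weight $\kappa$ on
$\A_1,\A_2,\A_4$ gives respectively
$$
\mu=\big(\tfrac16,\tfrac16,\tfrac16,\tfrac12+\tfrac\kappa3,1-\tfrac\kappa3\big),\quad
\big(a,a,a,\tfrac12,1-\kappa\big),\quad (a',a',a',a',1-\kappa),
$$
with $a=\frac16+\frac\kappa3$ and $a'=\frac{1+\kappa}4$.

In all cases, the blown-up points lie over triple points. The rule for
$b_o$ says that $b_o-1$ is half the log discrepancy of $C_o$ for the pair
$(A,\kappa D)$. This is preserved by finite quotients, so the exceptional
curve over $x_i=x_j=x_k$ gets the weight $2-\mu_i-\mu_j-\mu_k$, as
required. Finally, \eqref{eq:schwarz} is the orbifold condition for $\mu$.
\end{proof}

\begin{prop}
The two lattices given by $\A_8$ are arithmetic.
\end{prop}

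\begin{proof}
Here $K=\Q(\sqrt{-2})$ and $G=\Lambda\rtimes W$, with $W=G_{12}$.

\emph{The holonomy.} For $t\neq0$, the line $0\oplus\C$
in~\eqref{eq:system} defines a flat projective structure on
$A\setminus D$, that of the connection $d-t\widehat\Phi$. Near a smooth
point of $E_i=\{y=0\}$, the ball quotient structure has a chart
$(f_1,y^{1-\kappa}f_2)$, with $f_1,f_2$ holomorphic and even in the normal
coordinate $y$. So its connection form has polar part $-\kappa P_i\,dy/y$.
For $t=\kappa$, the two projective structures therefore differ by a
holomorphic tensor of degree three on $A$. It is constant and invariant
under $-1$, hence zero. So the holonomy is $\rho_\kappa$.

\emph{The period.} The system is $W$-equivariant, so $\rho_t$ extends to
the orbifold fundamental group of $(A\setminus D)/W$. There each meridian
has a square root, with image $q^{-1/6}(1-(1+q^{1/2})\Pi_\gamma)$. So
$\Pi_\gamma$ is holomorphic at $t=-2$, and $\rho_{-2}$ induces a
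projective representation of $G$. The argument for~\eqref{eq:restrict}
shows that the lift of $-1$ at the origin has eigenvalues proportional to
$-q^3,-q^3,1$. Hence $W$ acts by $V'\oplus\C$, with $-1$ acting as $-1$ on
$V'$. Thus $V'$ is $V$ or its Galois conjugate.

We claim that $\Lambda$ acts unipotently. Its image lifts to commuting
matrices, for otherwise it would be the Heisenberg subgroup $(\Z/3)^2$ of
$PGL_3$, whose normalizer has order $216$ and cannot contain $W$. The
generalized eigenspaces are permuted by $W$. Since $V'$ is primitive and
$-1$ does not act as a scalar, there is only one, unless they are $V'$ and
$\C$. The latter is excluded, because $\Lambda$ has no non-trivial
$W$-invariant character.

Applying an automorphism of $\C$ to the coefficients of $\rho_{t-2}$, as a
series in $s^2$, we may assume that $V'=V$. An equivariant additive map
$\Lambda\to\mathfrak{sl}_3$ is off-diagonal, with blocks $a\lambda$ and
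$a'\lambda^\vee$. For the logarithm of the action at $t=-2$, we have
$aa'=0$. So after conjugating by $\mathrm{diag}(1,1,s^{\pm1})$ and
removing scalars, $\rho_{t-2}$ is trivial modulo $s$ on $\pi_1$, and
satisfies (b). Its term of order $s$ is again equivariant. Writing a
commutator as a product of meridians and comparing with $\rho$ at order
$s^2$, we see that this term has $aa'=1$. So Lemma~\ref{lem:rigid}
applies.

Hence $\rho_{t-2}$ is projectively equivalent to $\rho_t$, or to the
family obtained from it by conjugating the coefficients in $K$. In the
first case, the traces of commutators in the local system at the origin
would lie in $K[e^{\pm\pi it}]$. This system is reducible for $t=1/6$, so
it would be reducible for $t=5/6$, contradicting Lemma~\ref{lem:red}. So
an adjoint trace $\sum c_aq^a$ satisfies $c_ae^{-4\pi ia}=\bar c_a$. As
$w=2$, it is a Laurent polynomial over $\Q$ in $Z=\sqrt{-2}\,e^{\pi it/2}$.

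For $t=1/2$ we have $Z=-1+i$. Adjoint traces are real, so they are
rational. For $t=1/3$ we have $Z=\sqrt2\,\omega$, so they lie in
$\Q(\sqrt2)$. Their conjugates are the values at $Z=-\sqrt2\,\bar\omega$,
that is at $t=-1/3$.

\emph{The signature.} We claim that $\rho_t$ is irreducible for
$-1/2<t<0$. At a triple point $\chi_t$ is irreducible, by~\eqref{eq:deg}.
So a reducible $\rho_t$ has a unique one-dimensional constituent. This
extends to the orbifold group, with value $q^{-1/6}$ on the square roots
of meridians. At each of its sixteen fixed points, $-1$ is a product of
two reflections. So for a real two-dimensional subtorus $T'\subset A$, the
sphere $T'/\pm1$ gives the relation $q^{-(D\cdot T')/6}=1$. The class
$tD/6$ is then integral. As $D^2=288$, its square $8t^2$ is an even
integer, which is impossible.

By Proposition~\ref{prop:periodic}, $\rho_t$ therefore preserves a
non-degenerate Hermitian form of constant signature on this interval. As
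$t\to0^-$, after rescaling the last coordinate, any limit of these forms
is invariant under the off-diagonal matrices with blocks $\lambda$ and
$-\lambda^*$. These generate $\mathfrak{su}(3)$, so the form is definite.
In particular $\rho_{-1/3}$ is unitary.

The adjoint traces of any lattice in $PU(2,1)$ are algebraic
integers~\cite{bu,bfms}. A lattice with this property is arithmetic if its
conjugates under the non-trivial embeddings of its adjoint trace field are
bounded~\cite[\S12]{dm}. We have checked this for both lattices.
\end{proof}

\end{document}
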